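\documentclass[preprint]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Pro}{Proposition}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\theoremstyle{definition}
\newtheorem{Def}{Definition}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}
\newtheorem{Exa}{Example}
\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}\def\ZZ{\mathbb{Z}}\def\NN{\mathbb{N}}
\newcommand{\LtR}{L^2(\RR)}
\newcommand{\Gg}{\mathcal{G}(\mathbf{g},\mathbf{b})}
\newcommand{\Gh}{\mathcal{G}(\mathbf{h},\mathbf{b})}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cM}{\mathcal{M}}
\newcommand{\cX}{\mathcal{X}}\newcommand{\cK}{\mathcal{K}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\ov}{\overline}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\begin{frontmatter}
\title{Existence of dual frames with the same structure for nonstationary Gabor and wavelet frames}
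\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A nonstationary Gabor frame, and in particular a wavelet frame, need not have any dual frame of its own kind. We characterize the frames that do. The criterion is a vector-valued strengthening of the lower frame inequality. It holds for arbitrary windows and modulation parameters and gives the least possible Bessel bound of such a dual. For wavelet frames with integer dilation, a dual wavelet frame exists exactly when the identity of the unitary extension principle can be satisfied as an inequality.

For a single mother wavelet $\psi$ with $\hat\psi\ne0$ almost everywhere, for instance a compactly supported one, the answer is explicit. A dual wavelet frame can exist only if the dilation is a root of $2$ and $\psi(\cdot/2)$ is refinable. In the dyadic case it is unique, is given by an infinite product and inherits exponential decay. It is the canonical dual only for Riesz bases and, up to a Fourier multiplier, for tight frames.
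\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

This paper concerns the reconstruction problem for adaptive time-frequency systems: when can a function be recovered from its frame coefficients by a system of the same kind as the one used for the analysis?

Given windows $g_n\in\LtR$ and modulation parameters $b_n>0$, the \emph{nonstationary Gabor} (NSG) system $\Gg$ of \cite{BDJHV} consists of the functions
\[
 g_{m,n}(x)=g_n(x)e^{2\pi imb_nx},\qquad m,n\in\ZZ .
\]
Gabor systems have constant $b_n$ and translated windows. The choice
\begin{equation}\label{eq:wavnsg}
 g_n(\xi)=a^{n/2}\hat\psi(a^n\xi),\qquad b_n=a^n,\qquad a>1,
\end{equation}
gives the Fourier transform of the \emph{wavelet system} $\cW(\psi,a)$, whose elements are $\psi_{j,k}(x)=a^{j/2}\psi(a^jx-k)$, $j,k\in\ZZ$.

If $b_n$ is constant, or in the painless case of \cite{BDJHV}, the canonical dual of an NSG frame has the form $\Gh$. In general there may be no dual of this form, and the corresponding fast synthesis is lost. Holighaus \cite{Hol} described the canonical dual for compactly supported windows of small overlap. He also derived equations that a dual pair must satisfy, and solved them in a special case. He expected that they often have no solution, and left open how to decide whether a given frame has a dual $\Gh$ \cite[Remarks 2 and 4]{Hol}.

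For wavelets the question is older. Daubechies \cite{Dau} gave a wavelet Riesz basis whose dual is not a wavelet system. A redundant wavelet frame may have wavelet duals although its canonical dual is not one of them \cite{DH,BW,BL}. For Riesz bases the matter is decided by the shift-invariance of the space of negative dilates \cite{BW}, but this condition is not necessary for frames \cite{BL}. The equations of \cite{CS,HLW} test a given pair, and the extension principles \cite{RS,DHRS} construct pairs from refinable functions. Neither tells us whether a given frame has a dual, and approximate duals have been proposed as a substitute \cite{Ben}. Casazza \cite[Problem 7.7]{Cas} asked for all wavelet frames whose canonical dual is a wavelet frame, together with a formula for that dual.

We answer the existence question at three levels of generality.
\begin{itemize}
\item For every NSG frame, Theorem \ref{thm:main} gives a necessary and sufficient condition that involves only the given frame.
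\item If each $b_n$ divides the next, Theorem \ref{thm:nested} gives a condition that involves one window at a time. For wavelets this becomes an extension principle that is necessary as well as sufficient (Theorem \ref{thm:ext}).
\item For one dyadic mother wavelet with $\hat\psi\neq0$ a.e., Theorem \ref{thm:single} gives an explicit classification and solves Casazza's problem in this class.
\end{itemize}

Theorem \ref{thm:single} is a frame counterpart of the results of Lemari\'e-Rieusset \cite{Lem} and Auscher \cite{Aus}, by which well localized orthonormal and biorthogonal wavelets come from a multiresolution analysis. For compactly supported tight frames, Bownik and Rzeszotnik \cite{BR} obtained such a conclusion under an assumption on the negative dilates. We assume neither independence nor tightness, and nothing about the regularity of the dual.

Several ideas come from elsewhere. We treat duality as a factorization problem in operator algebras, in the spirit of Arveson \cite{Arv}, and use Douglas' factorization \cite{Dou}. The operators in Theorem \ref{thm:nested} are modelled on the storage functions of Willems \cite{Wil}. Collecting the coarse scales in one shift-invariant system goes back to \cite{RS}, see also \cite{Han}. Transfer operators on spaces of analytic functions were applied to refinable functions in \cite{CD}.

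Section \ref{sec:prelim} fixes the notation. Section \ref{sec:wav} states the results for the classical case of wavelets, and Section \ref{sec:nsg} treats general NSG frames. The longer proofs for wavelets are deferred to Section \ref{sec:proofs}, and Section \ref{sec:concl} summarizes what remains open.

\section{Preliminaries}\label{sec:prelim}

We write $\hat f(\xi)=\int f(x)e^{-2\pi ix\xi}dx$, $M_bf(x)=e^{2\pi ibx}f(x)$ and $\Lambda_n=b_n^{-1}\ZZ$. Identities between functions hold almost everywhere, and sums of operators converge strongly.

Throughout, $\Gg$ is a Bessel sequence. Its analysis operator is $G=(G_n)_n:\LtR\to\ell^2(\ZZ^2)$, where $G_nf=(\ip{f}{g_{m,n}})_m$, and we put $S_n=G_n^*G_n$. For a second Bessel sequence $\Gh$ we write $H=(H_n)_n$. Fourier series give the Walnut representation
\begin{equation}\label{eq:walnut}
 H_n^*G_nf(x)=b_n^{-1}h_n(x)\sum_{\lambda\in\Lambda_n}\ov{g_n(x+\lambda)}f(x+\lambda).
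\end{equation}

\begin{Def}
We call $\Gh$ a \emph{structured dual of $\Gg$ with bound $C$} if $\|H\|^2\le C$ and $H^*G=\sum_nH_n^*G_n=I$. Both systems are then frames.
\end{Def}

Let $\cM_n$ be the algebra of bounded operators commuting with $M_{b_n}$. It is the von Neumann algebra generated by the multiplication operators and the translations by $\Lambda_n$, because both algebras have the $\Lambda_n$-periodic multipliers as their commutant.

Let $\cX_n$ be the space of bounded operators $X:\LtR\to\ell^2(\ZZ)$ with $XM_{b_n}=\sigma X$, where $\sigma$ is the right shift. These are exactly the analysis operators of Bessel sequences $(M_{mb_n}h)_m$, the window being $h=X^*e_0$. We have $\cX_n\cM_n\subseteq\cX_n$ and $\cX_n^*\cX_n\subseteq\cM_n$. The bounded operators $H=(H_n)_n$ with $H_n\in\cX_n$ form a weak* closed space $\cX$. Hence
\[
 \cK_C=\{H^*G:\ H\in\cX,\ \|H\|^2\le C\}
\]
is convex, balanced and weak* compact. A structured dual with bound $C$ exists if and only if $I\in\cK_C$.

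We allow each $g_n$ to be an $L$-tuple of windows sharing the parameter $b_n$. This only replaces $\ell^2(\ZZ)$ by $\ell^2(\ZZ)^L$. Then \eqref{eq:wavnsg} covers wavelet systems $\cW(\Psi,a)$ with generators $\Psi=(\psi^1,\dots,\psi^L)$. Translation steps other than $1$ are reduced to $1$ by dilating $\Psi$. A \emph{dual wavelet frame} is a dual frame of the form $\cW(\Theta,a)$.

\begin{Lem}\label{lem:average}
If the NSG system \eqref{eq:wavnsg} has a structured dual with bound $C$, then $\cW(\Psi,a)$ has a dual wavelet frame with Bessel bound $C$.
\end{Lem}
\begin{proof}
The structured duals with bound $C$ form a convex, weak* compact subset of $\cX$. The continuous affine map $(h_n)_n\mapsto(a^{1/2}h_{n-1}(a\,\cdot))_n$ preserves it. By the Markov--Kakutani theorem there is a fixed point, and a fixed point has the form \eqref{eq:wavnsg}.
\end{proof}

\begin{Pro}[\cite{CS,HLW}]\label{pro:eq}
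Let $a>1$. Bessel sequences $\cW(\Psi,a)$ and $\cW(\Theta,a)$ are dual frames if and only if, for every $\alpha\in\bigcup_ja^j\ZZ$,
\begin{equation}\label{eq:talpha}
 \sum_{j\in\ZZ:\ a^j\alpha\in\ZZ}\ip{\hat\Theta(a^j\xi)}{\hat\Psi(a^j(\xi+\alpha))}_{\CC^L}=\delta_{\alpha,0}.
\end{equation}
\end{Pro}

For integer $a$, the equations with $\alpha\ne0$ amount to
\begin{equation}\label{eq:off}
 \sum_{j\ge0}\ip{\hat\Theta(a^j\xi)}{\hat\Psi(a^j(\xi+s))}=0,\qquad s\in\ZZ\setminus a\ZZ .
\end{equation}

Finally, write $f_\xi=(f(\xi+k))_{k\in\ZZ}$. An operator $Y$ commuting with $M_1$ acts by $(Yf)_\xi=Y(\xi)f_\xi$, with uniformly bounded \emph{fibres} $Y(\xi)$ on $\ell^2(\ZZ)$. A closed subspace invariant under $M_{\pm1}$ has the form $\{f:f_\xi\in Z(\xi)\text{ a.e.}\}$ with closed subspaces $Z(\xi)\subseteq\ell^2(\ZZ)$, see \cite{Bow}.

\section{Results in the wavelet case}\label{sec:wav}

We begin with one generator. We say that $\psi$ \emph{decays exponentially} if $e^{\varepsilon|x|}\psi\in\LtR$ for some $\varepsilon>0$. Every nonzero such function has $\hat\psi\ne0$ a.e.

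\begin{Thm}\label{thm:single}
Let $a>1$, let $\cW(\psi,a)$ be a frame and assume $\hat\psi\neq0$ a.e. Put
\[
 \mu(\xi)=\frac{\hat\psi(4\xi)}{\hat\psi(2\xi)},\qquad
 p(\xi)=\frac{\mu(\xi)}{\mu(\xi)-\mu(\xi+\frac12)} .
\]
\begin{enumerate}
\item[(i)] If a dual wavelet frame exists, then $a=2^{1/m}$ for some $m\in\NN$, and $\mu$ is $1$-periodic.
\end{enumerate}
For $a=2$ the following hold in addition.
\begin{enumerate}
\item[(ii)] A dual wavelet frame exists if and only if $\mu$ is $1$-periodic, the product $\Pi(\xi)=\prod_{j\ge1}p(2^{-j}\xi)$ is defined and converges to a nonzero limit a.e., and
\begin{equation}\label{eq:dual}
 \ov{\hat\theta(\xi)}=\frac{\Pi(\xi/2)-\Pi(\xi)}{\hat\psi(\xi)}
\end{equation}
defines a function $\theta\in\LtR$ for which $\cW(\theta,2)$ is a Bessel sequence. In this case $\cW(\theta,2)$ is the only dual wavelet frame.
\item[(iii)] The canonical dual is a wavelet system if and only if one of the following holds:
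 \begin{enumerate}
 \item[(a)] $\hat\psi=s\hat\psi_0$, where $\cW(\psi_0,2)$ is a Parseval frame and the function $s(\xi)=s(2\xi)$ lies between two positive constants;
 \item[(b)] $\cW(\psi,2)$ is a Riesz basis and the conditions in (ii) hold.
 \end{enumerate}
\item[(iv)] Let $\psi$ decay exponentially, so that $\mu$ is meromorphic near $\RR$. A dual wavelet frame exists if and only if $\mu$ is $1$-periodic, $\mu(\frac12)=0$, and the right-hand side of \eqref{eq:dual} is square integrable and vanishes at $0$. In this case $\theta$ decays exponentially, and (iii)(a) holds only if the frame is tight.
\end{enumerate}
\end{Thm}

Periodicity of $\mu$ says that $\psi(\cdot/2)$ is refinable. The mere existence of a dual wavelet frame therefore forces $\psi$ to come from a multiresolution structure with one scaling function.

\begin{Exa}
For the Haar wavelet and $z=e^{-2\pi i\xi}$ we find $\mu=(1+z)^2/2$, $p(\xi)=\cos^2\pi\xi$ and $\Pi(\xi)=(\sin\pi\xi/\pi\xi)^2$. Formula \eqref{eq:dual} returns $\theta=\psi$.

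All the dilations in (i) occur. Indeed, $\cW(\psi,2^{1/m})$ is a union of $m$ dilated copies of $\cW(\psi,2)$, so a dyadic dual $\theta$ yields the dual $\theta/m$.
\end{Exa}

The next consequence extends to dual frames the obstruction that Battle \cite{Bat} found for orthonormal wavelets. It applies to the Mexican hat, the Morlet wavelet and every nonzero $\psi\in C_c^\infty(\RR)$.

\begin{Cor}
Let $\hat\psi\not\equiv0$ be real analytic on $\RR$ and decay faster than every power. Then there is no choice of dilation and translation step for which the wavelet system of $\psi$ has a dual wavelet frame.
\end{Cor}
\begin{proof}
The hypotheses are invariant under dilation, so we may take the step $1$. Suppose that a dual exists, and put $\varphi(\xi)=\hat\psi(2\xi)$. By Theorem \ref{thm:single}(i), $\varphi(2\xi)/\varphi(\xi)$ is $1$-periodic. Hence, as meromorphic functions,
\[
 \varphi(2^n+\xi)=\varphi(\xi)\,\frac{\varphi(1+2^{-n}\xi)}{\varphi(2^{-n}\xi)} .
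\]
Fix $\xi\ne0$ with $\varphi(\xi)\ne0$, and let $d$ be the order of vanishing of $\varphi$ at $1$. For large $n$ the right-hand side has modulus at least $c2^{-nd}$ with $c>0$. This contradicts rapid decay.
\end{proof}

For an arbitrary finite family of generators we have the following characterization.

\begin{Thm}\label{thm:ext}
Let $a\ge2$ be an integer, and let $\cW(\Psi,a)$ be a Bessel sequence with $L$ generators.
\begin{enumerate}
\item[(i)] It has a dual wavelet frame with Bessel bound $C$ if and only if there is a countable family $\Phi\subseteq\LtR$ with $\sum_{\phi\in\Phi}\|\phi\|^2<\infty$, whose integer translates form a Bessel sequence, such that for all $f\in\LtR$
\begin{gather}
 \sum_{\phi,k}|\ip{f}{\phi_{1,k}}|^2\le\sum_{\phi,k}|\ip{f}{\phi_{0,k}}|^2+\sum_{l,k}|\ip{f}{\psi^l_{0,k}}|^2,\label{eq:uep}\\
 \liminf_{j\to\infty}\sum_{\phi,k}|\ip{f}{\phi_{j,k}}|^2\ge C^{-1}\|f\|^2 .\label{eq:ueplim}
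\end{gather}
\item[(ii)] In this case $\Phi$ can be chosen so that
\[
 \int_0^1\dim\operatorname{span}\{\hat\phi_\xi:\phi\in\Phi\}\,d\xi\le\frac{L}{a-1}.
\]
\item[(iii)] In this case there is also an $N$ such that the sequences $(\hat\psi^l(a^j(\xi+k)))_{k\in\ZZ}$, $1\le j\le N$, $1\le l\le L$, are linearly dependent for $\xi$ in a set of positive measure.
\end{enumerate}
\end{Thm}

With equality, \eqref{eq:uep} is the identity behind the unitary extension principle \cite{RS}, which produces tight frames. Relaxing it to an inequality produces exactly the frames that have a wavelet dual. The family $\Phi$ is not required to be refinable, and by (ii) at most $L/(a-1)$ of its members are needed on average. Part (iii) says that the generators satisfy a nontrivial equation of refinement type with periodic coefficients.

\section{Nonstationary Gabor frames}\label{sec:nsg}

We now allow arbitrary windows and modulation parameters. The criterion uses functions with values in $\ell^2$, on which all our operators act coordinatewise.

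\begin{Def}
For $v,f\in L^2(\RR,\ell^2)$, let $(P_n^vf)(x)$ be the orthogonal projection of $f(x)$ onto the closed span of $\{v(x+\lambda):\lambda\in\Lambda_n\}$.
\end{Def}

A function $w$ is orthogonal to $\cM_nv$ if and only if $w(x)\perp v(x+\lambda)$ a.e.\ for all $\lambda\in\Lambda_n$. Thus $P_n^v$ is the orthogonal projection onto the closure of $\cM_nv$. In particular it commutes with $\cM_n$, and so with $S_n$.

\begin{Thm}\label{thm:main}
An NSG Bessel sequence $\Gg$ has a structured dual with bound $C$ if and only if
\begin{equation}\label{eq:main}
 |\ip fv|^2\le C\|v\|^2\sum_{n\in\ZZ}\|G_nP_n^vf\|^2\qquad\text{for all }f,v\in L^2(\RR,\ell^2).
\end{equation}
\end{Thm}

Without the projections, \eqref{eq:main} is the lower frame inequality. The same is true if $b_n$ is constant, since then $P_n^vf$ does not depend on $n$. In general each window sees only its own projection of the signal. By Lemma \ref{lem:average}, the theorem also characterizes the existence of dual wavelet frames for every real dilation.

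\begin{proof}
Let $H$ be a structured dual with bound $C$. Since $G_n^*H_nv\in\cM_nv$,
\[
 \ip fv=\sum_n\ip{f}{G_n^*H_nv}=\sum_n\ip{G_nP_n^vf}{H_nv},
\]
and the Cauchy--Schwarz inequality gives \eqref{eq:main}.

Conversely, suppose $I\notin\cK_C$. Every weak* continuous functional on the bounded operators between two Hilbert spaces has the form $X\mapsto\ip{Xw}{y}$, with square summable sequences of vectors $w,y$. These can be chosen so that $\|w\|\|y\|$ is the norm of the functional. By separation, there are $f_0,u\in L^2(\RR,\ell^2)$ such that $\ip{f_0}{u}=1$ and the functional $H\mapsto\ip{Hu}{Gf_0}$ has norm less than $C^{-1/2}$ on $\cX$.

As $\cX$ is weak* closed, its predual is a quotient of the trace class. The functional therefore has a weak* continuous extension of norm less than $C^{-1/2}$. So there are $w\in L^2(\RR,\ell^2)$ and $y=(y_n)_n\in\ell^2(\ZZ^2,\ell^2)$ with
\[
 \|w\|=1,\qquad C\|y\|^2<1,\qquad \ip{Hu}{Gf_0}=\ip{Hw}{y}\quad\text{for all }H\in\cX .
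\]
Identify $\ell^2\oplus\ell^2$ with $\ell^2$, and put $v=w\oplus\varepsilon u$ and $f=0\oplus\varepsilon^{-1}f_0$. Then $\ip fv=1$. Taking $H$ with only one nonzero component, we obtain
\[
 \ip{Xv}{G_nf}=\ip{Xv}{y_n\oplus0}\qquad\text{for all }X\in\cX_n .
\]
Choose $Y_i\in\cM_n$ with $Y_iv\to P_n^vf$, and insert $X=G_nY_i$. In the limit, $z_n=G_nP_n^vf$ satisfies
\[
 \ip{z_n}{y_n\oplus0}=\ip{z_n}{G_nf}=\ip{S_nP_n^vf}{f}=\|z_n\|^2 .
\]
Hence $\|z_n\|\le\|y_n\|$. The right-hand side of \eqref{eq:main} is at most $C(1+\varepsilon^2\|u\|^2)\|y\|^2$, which is less than $1$ for small $\varepsilon$. Thus \eqref{eq:main} fails.
\end{proof}

In implementations the $b_n$ usually take finitely many values with rational ratios. Scalar test functions are then enough.

\begin{Cor}\label{cor:scalar}
If $\Gg$ has a structured dual with bound $C$, then
\begin{equation}\label{eq:scalar}
 \|\chi_Ef\|^2\le C\sum_n\|G_n(\chi_{E+\Lambda_n}f)\|^2
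\end{equation}
for all measurable $E\subseteq\RR$ and $f\in\LtR$. Conversely, if $N\delta\ZZ\subseteq\Lambda_n\subseteq\delta\ZZ$ for some $\delta>0$, $N\in\NN$ and all $n$, then \eqref{eq:scalar} implies that there is a structured dual with bound $NC$.
\end{Cor}
\begin{proof}
If two projections $P\le P'$ commute with $S_n$, then $\|G_nPf\|\le\|G_nP'f\|$. For the scalar function $v=\chi_Ef$ we have $P_n^v\le\chi_{E+\Lambda_n}$, so \eqref{eq:main} gives \eqref{eq:scalar}.

For the converse, let $f,v$ be vector-valued. For $0\le i<N$ put $E_i=[i\delta,(i+1)\delta[\,+N\delta\ZZ$ and $v_i=\chi_{E_i}v$. Let $P_i$ be the pointwise projection onto the closed span of $\{v_i(x+k\delta):k\in\ZZ\}$. If $x\in E_i+\Lambda_n$, then $(x+\delta\ZZ)\cap E_i$ is one coset of $N\delta\ZZ$ and lies in $x+\Lambda_n$. Hence $\chi_{E_i+\Lambda_n}P_i=P_n^{v_i}\le P_n^v$. Applying \eqref{eq:scalar} to the coordinates of $P_if$ gives
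\[
 |\ip{f}{v_i}|^2=|\ip{\chi_{E_i}P_if}{v_i}|^2\le C\|v_i\|^2\sum_n\|G_nP_n^vf\|^2 .
\]
Since $\sum_i\|v_i\|\le\sqrt N\|v\|$, inequality \eqref{eq:main} holds with the constant $NC$.
\end{proof}

Consider now the setting of \cite[Theorem 3]{Hol}. There $g_n$ is supported on $[c_n,d_n]$, the endpoints increase with $n$, and
\[
 d_{n-1}\le c_{n+1},\qquad b_n^{-1}>\max\{c_{n+1}-c_n,\,d_n-d_{n-1}\}.
\]
Structured duals are constructed in \cite[Corollary 5]{Hol} under the assumption that the intervals
\[
 [c_n+b_n^{-1},d_n]\qquad\text{and}\qquad[c_{n+1},d_{n+1}-b_{n+1}^{-1}]
\]
are disjoint. Apart from arithmetic coincidences this assumption cannot be dropped, whatever the supports of the $h_n$.

\begin{Cor}
In this setting, let $g_k\neq0$ a.e.\ on $[c_k,d_k]$ for all $k$. If the two intervals overlap in a set of positive measure for some $n$, and a structured dual exists, then $b_{n-1}/b_n$ or $b_{n+2}/b_{n+1}$ is an integer.
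\end{Cor}
\begin{proof}
Let $E$ be a subset of the overlap with positive measure and small diameter. Define $f$ on $E\cup(E-b_n^{-1})\cup(E+b_{n+1}^{-1})$ by
\[
 f(x)=1,\quad \ov{f(x-b_n^{-1})}=-\frac{g_n(x)}{g_n(x-b_n^{-1})},\quad
 \ov{f(x+b_{n+1}^{-1})}=-\frac{g_{n+1}(x)}{g_{n+1}(x+b_{n+1}^{-1})}
\]
for $x\in E$, and by zero elsewhere. After shrinking $E$, the function $f$ is bounded. By \eqref{eq:walnut}, $G_nf=G_{n+1}f=0$.

The only other windows that meet the support of $f$ are $g_{n-1}$, on $E-b_n^{-1}$, and $g_{n+2}$, on $E+b_{n+1}^{-1}$. Suppose $b_n^{-1}\notin\Lambda_{n-1}$ and $b_{n+1}^{-1}\notin\Lambda_{n+2}$. For small $E$, these two sets are then disjoint from $E+\Lambda_{n-1}$ and $E+\Lambda_{n+2}$, respectively. The right-hand side of \eqref{eq:scalar} vanishes, which is a contradiction.
\end{proof}

The next example shows that Theorem \ref{thm:main} does need vector-valued functions, and that the factor $N$ in Corollary \ref{cor:scalar} has the right order.

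\begin{Exa}
Divide a unit interval into $2N$ pieces of length $\delta$. Identify a function on it with $z=(s,t):[0,\delta[\,\to\CC^N\times\CC^N$, where $s$ describes the first half and $t$ the second. For a large number $M$ put
\[
 A(s,t)=\sum_{i=1}^N\big(t_i\,(1,0)+Ms_i\,(i/N,1)\big)\in\CC^2,\qquad R=(I+A^*A)^{-1}.
\]
We use $2N+1$ windows. The first is a multiple of the indicator of the first half, has $b=2$ and contributes $\int|s|^2$ to $\|Gf\|^2$. The others are step functions with $b=2N$, chosen to contribute $\int\ip{Rz}{z}$.

Fix $E$ and $x\in[0,\delta[$. Let $F$ be the set of $i$ for which the point carrying $s_i$ or $t_i$ lies in $E$, and let $t'\in\CC^F$ be a unit vector. There is $s'\in\CC^F$ with $|s'|\le1$ and $|A(s',t')|\le1$. For $|F|=1$ take $s'=0$. For $|F|\ge2$ solve $A(s',t')=0$, which gives $|s'|\le1$ if $M$ is large. It follows that
\[
 |\ip{t}{t'}|\le\sqrt3\,\ip{Rz}{z}^{1/2}+\Big(\sum_{i\in F}|s_i|^2\Big)^{1/2}.
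\]
So \eqref{eq:scalar} holds with $C=5$.

A structured dual with bound $C'$ gives, for a.e.\ $x$, identities $t_i=\gamma_is_i+\ip{R^{1/2}z}{y_i}$ for all $z$, where $(y_i)_i$ has Bessel bound $C'$. As $\|AR^{1/2}\|\le1$, the vectors
\[
 AR^{1/2}y_i=(1,0)-M\ov{\gamma_i}\,(i/N,1)
\]
have Bessel bound $C'$ in $\CC^2$. Their squared norms are at least $1/2$, so $C'\ge N/4$.

Now place such systems on all intervals $[k,k+1[$, $k\in\ZZ$, with unbounded $N$. The result is a frame that satisfies \eqref{eq:scalar} and has no structured dual.
\end{Exa}

\subsection{Nested modulation parameters}

Theorem \ref{thm:main} describes all obstructions to a structured dual. If the modulation parameters are nested, there is also a universal way to certify that one exists.

\begin{Thm}\label{thm:nested}
Assume that $b_{n+1}/b_n\in\NN$ for all $n\in\ZZ$. Then $\Gg$ has a structured dual with bound $C$ if and only if there are positive operators $Q_n\in\cM_{n-1}$ such that, for all $n$ and all $f\in\LtR$,
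\begin{equation}\label{eq:storage}
 Q_n\le S_n+Q_{n+1},\qquad \lim_{n\to\infty}\ip{Q_nf}{f}=0,\qquad \liminf_{n\to-\infty}\ip{Q_nf}{f}\ge\frac{\|f\|^2}{C}.
\end{equation}
\end{Thm}

Every frame satisfies \eqref{eq:storage} for some $C$ with $Q_n=\sum_{k\ge n}S_k$. The content lies in the requirement $Q_n\in\cM_{n-1}$.

\begin{proof}
Note that $\cM_n\subseteq\cM_{n+1}$. Given a structured dual with bound $C$, put
\[
 K_n=\sum_{k\ge n}H_k^*G_k=I-\sum_{k<n}H_k^*G_k,\qquad B_n=CI-\sum_{k<n}H_k^*H_k .
\]
Both operators belong to $\cM_{n-1}$, and $\sum_{k\ge n}H_k^*H_k\le B_n\le CI$. Define
\[
 q_n(f)=\sup_{u\in\LtR}\big(2\operatorname{Re}\ip{K_nf}{u}-\ip{B_nu}{u}\big)
 =\lim_{\varepsilon\downarrow0}\ip{(B_n+\varepsilon I)^{-1}K_nf}{K_nf}.
\]
The inequality $2\operatorname{Re}\ip{G_kf}{H_ku}-\|H_ku\|^2\le\|G_kf\|^2$ gives
\[
 q_n(f)\le\sum_{k\ge n}\|G_kf\|^2\qquad\text{and}\qquad q_n(f)\le\|G_nf\|^2+q_{n+1}(f).
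\]
Hence $K_n^*(B_n+\varepsilon I)^{-1}K_n$ increases, as $\varepsilon\downarrow0$, to a bounded operator $Q_n\in\cM_{n-1}$. It has the first two properties in \eqref{eq:storage}. The third follows by taking $u=f/C$, since $K_nf\to f$ as $n\to-\infty$.

Conversely, assume \eqref{eq:storage}. The positive operators $Q_n+\sum_{k<n}S_k$ increase with $n$. So, as $n\to-\infty$, the $Q_n$ stay bounded and converge strongly to an operator $Q\ge C^{-1}I$. This operator lies in every $\cM_n$.

By the first inequality in \eqref{eq:storage}, the map
\[
 (G_nf,\,Q_{n+1}^{1/2}f)\mapsto Q_n^{1/2}f
\]
is a well-defined contraction. Extend it by continuity, and by zero on the orthogonal complement of its domain. Since $Q_n,Q_{n+1}\in\cM_n$, the extension intertwines $\sigma\oplus M_{b_n}$ with $M_{b_n}$. Its two components $U_n,V_n$ therefore satisfy $U_n^*\in\cX_n$, $V_n\in\cM_n$ and
\[
 Q_n^{1/2}=U_nG_n+V_nQ_{n+1}^{1/2},\qquad U_nU_n^*+V_nV_n^*\le I .
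\]
Fix $m$. Put $Y_m=I$, and $Y_n=V_m\cdots V_{n-1}\in\cM_n$ for $n>m$. Iterating and using $Q_n^{1/2}f\to0$, we get
\[
 Q_m^{1/2}=\sum_{n\ge m}Y_nU_nG_n,\qquad
 \sum_{n\ge m}Y_nU_nU_n^*Y_n^*\le\sum_{n\ge m}(Y_nY_n^*-Y_{n+1}Y_{n+1}^*)\le I .
\]
Define $H_n^*=Q^{-1/2}Y_nU_n$ for $n\ge m$, and $H_n=0$ for $n<m$. Then $H\in\cX$ and $\|H\|^2\le C$, so $Q^{-1/2}Q_m^{1/2}\in\cK_C$. As $m\to-\infty$, these operators tend strongly to $I$. Hence $I\in\cK_C$.
\end{proof}

\section{Proof and discussion of Theorems \ref{thm:single} and \ref{thm:ext}}\label{sec:proofs}

Both proofs rest on the fact that the infinitely many coarse scales of a dual pair add up to an operator whose fibres have finite rank.

Let $a\ge2$ be an integer and $\Psi,\Theta\in\LtR^L$. Define
\[
 \kappa(\xi,\eta)=\sum_{j\ge1}\ip{\hat\Theta(a^j\xi)}{\hat\Psi(a^j\eta)}
\]
and the matrices
\[
 K(\xi)=\big(\kappa(\xi+m,\xi+n)\big)_{m,n\in\ZZ},\qquad
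 F(\xi)=\big(\ip{\hat\Theta(\xi+m)}{\hat\Psi(\xi+n)}\big)_{m,n\in\ZZ}.
\]
Clearly $\rank F(\xi)\le L$. The matrix $K(\xi)$ is a sum of operators of rank at most one, so its trace norm satisfies
\begin{equation}\label{eq:trace}
 \int_0^1\|K(\xi)\|_1\,d\xi\le\sum_{j\ge1}\sum_{l=1}^La^{-j}\|\theta^l\|\|\psi^l\|<\infty .
\end{equation}
The singular values of $K(\xi)$ are $1$-periodic in $\xi$. Put $r(\xi)=\rank K(\xi)$.

\begin{Lem}\label{lem:rank}
Assume \eqref{eq:off}. With respect to the decomposition of $\ZZ$ into residue classes modulo $a$,
\begin{equation}\label{eq:block}
 K(\xi)+F(\xi)=\bigoplus_{i=0}^{a-1}K\Big(\frac{\xi+i}{a}\Big).
\end{equation}
Moreover, $\int_0^1r(\xi)\,d\xi\le L/(a-1)$.
\end{Lem}
\begin{proof}
The $(m,n)$ entry of $K(\xi)+F(\xi)$ is $\kappa((\xi+m)/a,(\xi+n)/a)$. By \eqref{eq:off} it vanishes unless $m\equiv n\pmod a$. This is \eqref{eq:block}.

For $t>0$, let $N_t(\xi)$ be the number of singular values of $K(\xi)$ exceeding $t$. A perturbation of rank $L$ changes this number by at most $L$. Hence
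\[
 \sum_{i=0}^{a-1}N_t\Big(\frac{\xi+i}a\Big)\le N_t(\xi)+L .
\]
Integration gives $a\int_0^1N_t\le\int_0^1N_t+L$. The integral is finite by \eqref{eq:trace}, so $\int_0^1N_t\le L/(a-1)$. Now let $t\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ext}]
(i) and (ii): We work with the NSG system \eqref{eq:wavnsg}. Given $\Phi$, let $Q_n$ be the frame operator of the Fourier transforms of $\phi_{1-n,k}$, $\phi\in\Phi$, $k\in\ZZ$. These operators are uniformly bounded, and $Q_n\in\cM_{n-1}$. The first and third conditions in \eqref{eq:storage} are the dilates of \eqref{eq:uep} and \eqref{eq:ueplim}.

For the second, let $\hat f$ be bounded and supported in a compact set $\Omega\subseteq\RR\setminus\{0\}$. For $j\le0$, each coset of $a^j\ZZ$ meets $\Omega$ in $O(a^{-j})$ points. So \eqref{eq:walnut} and the Cauchy--Schwarz inequality give
\[
 \sum_{\phi,k}|\ip{f}{\phi_{j,k}}|^2\le C_f\int_{a^{-j}\Omega}\sum_\phi|\hat\phi|^2\longrightarrow0\qquad(j\to-\infty).
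\]
Such $f$ are dense. Theorem \ref{thm:nested} and Lemma \ref{lem:average} now give a dual wavelet frame with Bessel bound $C$.

Conversely, let $\cW(\Theta,a)$ be a dual with Bessel bound $C$. Take $K_n$ and $Q_n$ from the proof of Theorem \ref{thm:nested}. By construction, each $Q_n$ is a dilate of $Q_1\in\cM_0$. By \eqref{eq:walnut} and \eqref{eq:talpha}, the fibres of $K_1=I-\sum_{n\le0}H_n^*G_n$ are the matrices $K(\xi)$. As $\ker K_1\subseteq\ker Q_1$, the range of $Q_1$ lies in the closed range of $K_1^*$, and so $\rank Q_1(\xi)\le r(\xi)$.

Define $\Phi=\{\phi^i:i\in\ZZ\}$ by $\hat\phi^i_\xi=Q_1(\xi)^{1/2}e_i$ for $\xi\in[0,1[$. On the Fourier side, the integer translates of $\Phi$ have frame operator $Q_1$. So \eqref{eq:storage} gives \eqref{eq:uep} and \eqref{eq:ueplim}. Lemma \ref{lem:rank} gives (ii), and also
\[
 \sum_i\|\phi^i\|^2=\int_0^1\operatorname{tr}Q_1(\xi)\,d\xi\le\|Q_1\|\,\frac{L}{a-1}<\infty .
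\]

(iii): Suppose that the sequences are independent a.e., for every $N$. If $m\ne n$ and $a^v$ is the largest power of $a$ dividing $m-n$, then \eqref{eq:talpha} gives
\[
 K(\xi)_{m,n}=-\sum_{j=0}^v\ip{\hat\Theta(a^{-j}(\xi+m))}{\hat\Psi(a^{-j}(\xi+n))} .
\]
Choose $r(\xi)$ rows, with indices $m_i$, that span the row space of $K(\xi)$. Let $J\ge1$, and let $m$ be congruent to no $m_i$ modulo $a^J$. Express row $m$ through the rows $m_i$, and evaluate at the columns $n\equiv m+a^J\pmod{a^{J+1}}$. We obtain
\[
 \sum_{j=0}^J\ip{w_j}{\hat\Psi(a^{-j}(\xi+n))}=0,
\]
where the $w_j\in\CC^L$ do not depend on $n$, and $w_J=\hat\Theta(a^{-J}(\xi+m))$. The points $a^{-J-1}(\xi+n)$ run through a coset of $\ZZ$, so independence forces $w_J=0$.

Let $\Omega'$ be the periodic set of $\eta$ for which $\hat\Theta_\eta\neq0$. We have shown that $a^{-J}(\xi+m)\in\Omega'$ for at most $r(\xi)$ residues $m$ modulo $a^J$. Integration gives $a^J|\Omega'\cap[0,1]|\le L/(a-1)$ for every $J$. Thus $\Theta=0$, which is absurd.
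\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:single}]
Put $\varphi(\xi)=\hat\psi(2\xi)$, so that $\varphi(2\xi)=\mu(\xi)\varphi(\xi)$. We use twice that $\xi\mapsto M\xi\bmod1$ is ergodic for integers $M\ge2$. Consequently, a periodic set that contains its preimage under this map is null or conull.

\medskip
(i): Let $\cW(\theta,a)$ be a dual. If no positive power of $a$ is an integer, then \eqref{eq:talpha} for $\alpha=1$ reads $\hat\theta(\xi)\ov{\hat\psi(\xi+1)}=0$, which forces $\theta=0$. This observation is in the spirit of \cite{CS}. So there is a least $m\ge1$ for which $M=a^m$ is an integer. As $a$ is an algebraic integer, $a^j$ is rational exactly when $m\mid j$. Hence \eqref{eq:off} holds with the dilation $M$, and we may apply Lemma \ref{lem:rank} with $M$ and $L=1$.

Suppose $r(\xi)=0$. By \eqref{eq:block}, $F(\xi)$ is block diagonal. Since $\hat\psi_\xi$ has no zero entry, $\hat\theta_\xi=0$. Thus $F(\xi)=0$, and $r((\xi+i)/M)=0$ for all $i$. So the set $\{r=0\}$ is null or conull, and the second possibility would give $\theta=0$. Therefore
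\[
 1\le\int_0^1r(\xi)\,d\xi\le\frac1{M-1},
\]
which means that $M=2$ and $r=1$ a.e.

Let $R(\xi)$ be the range of $K(\xi)^*$. The adjoint of the operator in \eqref{eq:block} has rank two, and its range lies in $R(\xi)+\CC\hat\psi_\xi$. Hence
\begin{equation}\label{eq:ranges}
 R(\xi)+\CC\hat\psi_\xi=R(\xi/2)\oplus R((\xi+1)/2),
\end{equation}
where the summands on the right occupy the even and the odd coordinates. The even part of $\hat\psi_\xi$ is $\varphi_{\xi/2}\ne0$. So $R(\xi)=\CC\varphi_\xi$ for a.e.\ $\xi$. By \eqref{eq:ranges} again, the even part of $\varphi_{2\xi}$ is a multiple of $\varphi_\xi$. This says that $\mu$ is $1$-periodic.

\medskip
(ii): Let $\cW(\theta,2)$ be a dual. Since $R(\xi)=\CC\varphi_\xi$, there is a function $u$ with
\begin{equation}\label{eq:rankone}
 \kappa(\xi,\xi+n)=u(\xi)\ov{\varphi(\xi+n)},\qquad n\in\ZZ .
\end{equation}
Take the entries $(0,0)$ and $(0,1)$ of \eqref{eq:block} at the point $2\xi$. Dividing them by $\ov{\varphi(\xi)}$ and $\ov{\varphi(\xi+\frac12)}$, respectively, gives
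\begin{equation}\label{eq:two}
 u(2\xi)\ov{\mu(\xi)}+\hat\theta(2\xi)=u(\xi),\qquad
 u(2\xi)\ov{\mu(\xi+\tfrac12)}+\hat\theta(2\xi)=0 .
\end{equation}
Put $\Pi_0(\xi)=\ov{\kappa(\xi,\xi)}=\ov{u(\xi)}\varphi(\xi)$. Subtracting the two equations yields
\[
 \Pi_0(\xi)=\Pi_0(2\xi)\,\frac{\mu(\xi)-\mu(\xi+\frac12)}{\mu(\xi)} .
\]
By \eqref{eq:talpha} with $\alpha=0$, we have $\Pi_0(2^{-j}\xi)\to1$ as $j\to\infty$. A zero of $\Pi_0$ at $\xi$ would propagate to every $2^{-j}\xi$, so $\Pi_0\ne0$ a.e. Thus $p$ is defined a.e., $\Pi_0(2\xi)=p(\xi)\Pi_0(\xi)$, and the product $\Pi$ converges to $\Pi_0$. The first equation in \eqref{eq:two} is now \eqref{eq:dual}. This proves necessity and uniqueness.

Conversely, assume the conditions in (ii) and define $u$ by $\ov u\varphi=\Pi$. From $\Pi(2\xi)=p(\xi)\Pi(\xi)$ and \eqref{eq:dual} we recover \eqref{eq:two}. Multiply its first equation by $\ov{\varphi(\xi+n)}$ and iterate:
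\[
 \sum_{j=1}^N\hat\theta(2^j\xi)\ov{\hat\psi(2^j(\xi+n))}
 =u(\xi)\ov{\varphi(\xi+n)}-u(2^N\xi)\ov{\varphi(2^N(\xi+n))}.
\]
The left-hand side converges a.e.\ as $N\to\infty$. Every $w\in\LtR$ satisfies $w(2^N\xi)\to0$ a.e., because $\sum_N\|w(2^N\cdot)\|^2<\infty$. Moreover,
\[
 |u(2^N\xi)|=\frac{|\hat\theta(2^N\xi)|}{|\mu(2^{N-1}\xi+\frac12)|},
\]
and by Poincar\'e recurrence the denominator has a positive upper limit a.e. So the remainder tends to zero along a subsequence, and \eqref{eq:rankone} follows.

Equation \eqref{eq:talpha} for $\alpha=0$ now follows from $\Pi(2^{-j}\xi)\to1$. For odd $s$, multiplying the second equation in \eqref{eq:two} by $\ov{\varphi(\xi+s/2)}$ gives \eqref{eq:off}. By Proposition \ref{pro:eq}, the two systems are dual.

\medskip
(iii): In case (a), the frame operator $S$ is the Fourier multiplier $s^2$. It commutes with translations and dyadic dilations, so the canonical dual is a wavelet system. In case (b) the same holds because a Riesz basis has only one dual.

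Conversely, suppose $S^{-1}\psi_{j,k}=\theta_{j,k}$ for all $j,k$. Let $Z$ be the orthogonal complement of $\{\psi_{j,k}:j\ge0,\,k\in\ZZ\}$. It is invariant under integer translations and under $f\mapsto f(\cdot/2)$.

Assume first that $Z=\{0\}$. For $j\ge0$, translation by $1$ maps $\psi_{j,k}$ to $\psi_{j,k+2^j}$ and $\theta_{j,k}$ to $\theta_{j,k+2^j}$. Hence it commutes with $S^{-1}$. As $S$ commutes with dyadic dilations, it commutes with all dyadic translations, and by continuity with all translations. So $S$ is a Fourier multiplier $s^2$ with $s(2\xi)=s(\xi)$, and (a) holds with $\psi_0=S^{-1/2}\psi$.

Assume now that $Z\ne\{0\}$, and let $Z(\xi)$ be the fibres of its Fourier transform. For $f\in Z$ we have $K_1\hat f=\hat f$, where $K_1$ is as in the proof of Theorem \ref{thm:ext}. Therefore
\[
 Z(\xi)\subseteq\ker(I-K(\xi))\subseteq\CC u_\xi .
\]
The sequence $u_\xi$ has no zero entry, because $\Pi\ne0$. Dilation invariance thus shows that $Z(2\xi)\ne\{0\}$ implies $Z(\xi)\ne\{0\}$. By ergodicity, $Z(\xi)=\CC u_\xi$ a.e. In particular, the rank one operator $K(\xi)$ has trace $1$.

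By \eqref{eq:two}, both $u(2\xi)$ and $\hat\theta(2\xi)$ are periodic multiples of $u(\xi)$. Hence $\theta_{j,k}\in Z$ for $j<0$. By dilation, $\ip{\theta_{j,k}}{\psi_{j',k'}}=0$ whenever $j<j'$. As $S^{-1}$ is self-adjoint, this holds whenever $j\ne j'$. Taking traces in \eqref{eq:block} gives $\ip{\hat\theta_\xi}{\hat\psi_\xi}=1$, which is biorthogonality within each scale. A frame with a biorthogonal sequence is a Riesz basis, so (b) holds.

\medskip
(iv): Now $\hat\psi$ is holomorphic in a strip around $\RR$, and $\mu(0)$ is a power of $2$. For periodic $\mu$, the product $\Pi$ therefore converges a.e.\ to a nonzero limit exactly when $p(0)=1$, that is, when $\mu(\frac12)=0$. In this case
\[
 \zeta(\xi):=\ov{\hat\theta(2\xi)}=\frac{(1-p(\xi))\,\Pi(\xi)}{\hat\psi(2\xi)}
\]
is meromorphic in a strip and not identically zero, and $\zeta(2\xi)/\zeta(\xi)$ is $1$-periodic. We claim that $\zeta\in\LtR$ implies that $\zeta$ is holomorphic in a smaller strip, and that
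\begin{equation}\label{eq:strip}
 \sup_{|y|\le\delta'}\int_\RR|\zeta(x+iy)|^2(1+|x|)^{\gamma}\,dx<\infty\qquad\text{for some }\gamma,\delta'>0 .
\end{equation}

\emph{Step 1: removing poles.} A square integrable $\zeta$ has no real poles. For $y\in[0,1[$, let $d(y)$ be the least order of vanishing of $\zeta$ on $y+\ZZ$. It is nonzero for only finitely many $y$. Put
\[
 t(\xi)=\prod_y(e^{2\pi i\xi}-e^{2\pi iy})^{d(y)},\qquad \eta=\zeta/t,\qquad \nu(\xi)=\eta(2\xi)/\eta(\xi).
\]
The function $\eta$ is analytic on $\RR$ and nonzero at some point of every coset of $\ZZ$. So the periodic function $\nu$ has no real poles. It is therefore holomorphic and bounded on some strip $|\operatorname{Im}z|\le\delta$. The identity
\[
 \eta(z)=\eta(2^{-n}z)\prod_{j=1}^n\nu(2^{-j}z)
\]
shows that $\eta$ and $\zeta$ are holomorphic and of polynomial growth on this strip.

\emph{Step 2: decay on the real line.} Put $\omega(z)=\nu(z)\ov{\nu(\ov z)}$ and
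\[
 \mathcal Tq(z)=(\omega q)(z/2)+(\omega q)((z+1)/2).
\]
The operator $\mathcal T$ maps bounded holomorphic periodic functions on $|\operatorname{Im}z|<\delta$ boundedly to such functions on the strip of twice the width. By Montel's theorem, it is compact on the former space.

Choose a trigonometric polynomial $q\not\equiv0$ with $0\le q(\xi)\le\xi^2|\eta(\xi)|^2$ on $[-\frac12,\frac12]$. Then
\[
 s_n:=\int_0^1|t|^2\,\mathcal T^nq\,d\xi
 =\int_{|\xi|\le2^{n-1}}|\zeta(\xi)|^2\,\frac{q(2^{-n}\xi)}{|\eta(2^{-n}\xi)|^2}\,d\xi
\]
tends to zero by dominated convergence. Since $\mathcal T$ is compact, $s_n$ is a finite sum of terms $c\,n^k\lambda^n$ with $|\lambda|\ge1$, plus $O(\rho^n)$ with $\rho<1$. Such a finite sum tends to zero only if it vanishes. Hence $s_n=O(\rho^n)$.

The quotient $q/|\eta|^2$ is bounded below on $c_0\le|\xi|\le2c_0$ for some small $c_0>0$. It follows that $(1+|\xi|)^{\varepsilon}\zeta\in\LtR$ for some $\varepsilon\in\,]0,1]$.

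\emph{Step 3: decay in a strip.} Put $\zeta_n(z)=\zeta(z)\,2^{-n}z\,e^{-4^{-n}z^2}$. Its $L^2$-norm is $O(2^{-n\varepsilon})$ on $\RR$ by Step 2. On the lines $\operatorname{Im}z=\pm\delta$ it is $O(2^{nN})$ for some $N$, by Step 1. By Plancherel's theorem and H\"older's inequality, the logarithm of the norm on $\operatorname{Im}z=y$ is convex in $y$. So the norm is $O(2^{-n\varepsilon/2})$ uniformly for $|y|\le\delta'$, if $\delta'$ is small. On $2^n\le|\operatorname{Re}z|\le2^{n+1}$ we have $|\zeta_n|\ge c|\zeta|$. Summing over $n$ gives \eqref{eq:strip} with $\gamma=\varepsilon/2$.

\emph{Step 4: conclusion.} By \eqref{eq:strip} and the Paley--Wiener theorem, $\theta$ decays exponentially. If $\cW(\theta,2)$ is a Bessel sequence, then $\sum_j|\hat\theta(2^j\xi)|^2$ is bounded \cite[Proposition 2]{Hol}, and hence $\hat\theta(0)=0$.

Conversely, let $\hat\theta(0)=0$ and put $w(\xi)=\min\{|\xi|,|\xi|^{-\gamma}\}$. By \eqref{eq:strip} and the sub-mean value inequality, $\sum_k(|\hat\theta|^2/w)(\xi+k)$ is bounded by some constant $C_1$. Then \eqref{eq:walnut} and the Cauchy--Schwarz inequality give
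\[
 \sum_{j,k}|\ip{f}{\theta_{j,k}}|^2\le C_1\int_\RR|\hat f(\xi)|^2\sum_jw(2^{-j}\xi)\,d\xi\le C_2\|f\|^2 .
\]
So the conditions in (iv) are equivalent to those in (ii).

Finally, in case (iii)(a), the function $s^2=\hat\psi/\hat\theta$ is meromorphic near $0$ and invariant under $\xi\mapsto2\xi$. It is therefore constant, and the frame is tight.
\end{proof}

\begin{Rem}
The hypothesis $\hat\psi\ne0$ a.e.\ cannot be omitted from Theorem \ref{thm:single}. Painless band-limited frames have wavelet duals for every real dilation, and a dyadic band-limited frame can have infinitely many \cite{BL}. These frames are covered by Theorem \ref{thm:main} and, for integer dilations, by Theorem \ref{thm:ext}.
\end{Rem}

\section{Conclusion}\label{sec:concl}

An NSG frame has a dual of the same structure exactly when its lower frame inequality survives the projections in \eqref{eq:main}. For nested modulation parameters, and so for wavelets with integer dilation, this happens exactly when the lower bound can be obtained by summing one-step inequalities with the appropriate invariance. Both criteria give the optimal Bessel bound and need no support, decay or local integrability assumption. For a dyadic mother wavelet with $\hat\psi\ne0$ a.e., there is only one candidate for the dual, and it is given by \eqref{eq:dual}.

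Outside this last class, our criteria are inequalities to be verified and not closed formulas. For $a=2^{1/m}$ with $m>1$, the explicit condition in Theorem \ref{thm:single}(i) is shown only to be necessary. An explicit list of the frames with a wavelet canonical dual remains to be found for several generators and for band-limited wavelets.

\end{document}
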